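\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Gelfand--Levitan trace formula for all compact quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

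\begin{document}

\begin{abstract}
We prove a Gelfand--Levitan trace formula valid for every self-adjoint coupling and all edge lengths, with a necessary and sufficient condition on an integrable potential for the series to converge. We determine exactly when the formula can be put in the form obtained by Freitas and Lipovsk\'y for generic couplings. For standard and $\delta$-couplings we show that the classically regularised series converges, along explicit subsequences, to a limit given by the canonical measure of the graph.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues $\lambda_1(q)\le\lambda_2(q)\le\dots$ of $-\mathrm{d}^2/\mathrm{d}x^2+q$ on $[0,\pi]$ with Neumann conditions satisfy, for smooth $q$, the identity of Gelfand and Levitan~\cite{GL}
\begin{equation}\label{GL}
 \sum_{n=1}^\infty\big[\lambda_n(q)-\lambda_n(0)-\langle q\rangle\big]=\frac14\big[q(0)+q(\pi)\big]-\frac12\langle q\rangle ,
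\end{equation}
where $\langle q\rangle$ is the mean value of $q$. The literature which grew out of it is surveyed in~\cite{SP}. On an interval the theory now covers all regular boundary conditions, and potentials which are integrable functions or measures~\cite{SS,NSZ,GN}.

Less is known on a compact metric graph $\Gamma$. Formulas for equilateral graphs are due to Carlson~\cite{Ca} and, for stars, to Yang and Yang~\cite{YY,Ya}. Arbitrary lengths $\ell_1,\dots,\ell_d$ were reached by Freitas and Lipovsk\'y~\cite{FL}. Let $q_i$ be the potential on the edge $e_i$, let $\bar q_i$ be its mean value, and let $U$ be the unitary coupling matrix. Assuming that $-1\notin\sigma(U)$ and $q_i\in W^{1,1}$, they attach an edge $i(n)$ to each eigenvalue and obtain
\begin{equation}\label{FL}
 \sum_{n}\big[\lambda_n(q)-\lambda_n(0)-\bar q_{i(n)}\big]=\sum_{i=1}^d\Big\{\frac14\big[q_i(0)+q_i(\ell_i)\big]-\frac12\bar q_i\Big\}.
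\end{equation}
The hypothesis on $U$ excludes the Dirichlet, standard and $\delta$-couplings. For these couplings and general lengths, the closest results we know of are the limiting mean of the eigenvalue differences~\cite{BiK,BSS}, which gives the partial sums of $N$ terms up to $o(N)$, and the expansion of the heat trace for smooth potentials~\cite{BER}, which concerns smoothed sums. Here we remove the hypothesis on $U$ and find the exact condition on $q$.

The difficulty is that, if $-1\in\sigma(U)$, the edges may remain coupled at high energies. An eigenfunction is then shared between several edges, in proportions which need not settle down. We therefore use the true high-energy limit of the operator in place of the decoupled Neumann problem. Let $P$ be the orthogonal projection of $\C^{2d}$ onto $\ker(U+I)^\perp$, and put
\[
 S=2P-I .
\]
Let $\cH_*$ be the Laplacian with coupling matrix $S$. Denote its eigenvalues by $\mu_n^2$, where $0\le\mu_1\le\mu_2\le\dots$, and choose orthonormal eigenfunctions $\phi_n$. The share of the edge $e_i$ in $\phi_n$ is
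\[
 w_{in}=\int_{e_i}|\phi_n|^2\dd x .
\]
For $\delta>0$ let $\cA_\delta$ be the set of $K\ge\delta$ such that $|K-\mu_n|\ge\delta$ for all $n$. We say that $\sum a_n$ \emph{converges by clusters} if, for every small $\delta$, the sums $\sum_{\mu_n<K}a_n$ have a limit as $K\to\infty$ in $\cA_\delta$. This amounts to bracketing at most $2d$ terms at a time, and it is how the series is summed in the proof of~\eqref{FL} in~\cite{FL}.

Let $v_1,\dots,v_{2d}$ be the ends of the edges. We write $e_{[j]}$ for the edge containing $v_j$, and $x_j$ for the distance from $x\in e_{[j]}$ to $v_j$ along that edge. Define
\[
 T_K(q)=\sum_{j=1}^{2d}S_{jj}\int_{e_{[j]}}q(x)\,\frac{\sin 2Kx_j}{2\pi x_j}\dd x,\qquad T(q)=\lim_{K\to\infty}T_K(q).
\]
By the Dirichlet--Jordan test, $T(q)$ exists and equals $\frac14\sum_jS_{jj}q(v_j)$ if $q$ has bounded variation near the ends, with $q(v_j)$ the one-sided limit. Finally, $\bar q$ denotes the potential equal to $\bar q_i$ on $e_i$.

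\begin{thmx}\label{thmA}
Let the edge lengths and the unitary matrix $U$ be arbitrary, and let $q\in L^1(\Gamma)$ be real. The following are equivalent:
\begin{itemize}
\item[(i)] the finite limit $T(q)$ exists;
\item[(ii)] the series $\sum_n[\lambda_n(q)-\lambda_n(\bar q)]$ converges in the ordinary sense;
\item[(iii)] the series $\sum_n[\lambda_n(q)-\lambda_n(0)-\sum_iw_{in}\bar q_i]$ converges by clusters.
\end{itemize}
Both sums are then equal to $T(q)-T(\bar q)$. In particular, if $q$ has bounded variation near the ends of the edges, then
\begin{equation}\label{main}
 \sum_{n=1}^\infty\big[\lambda_n(q)-\lambda_n(\bar q)\big]
 =\sum_{n=1}^\infty\Big[\lambda_n(q)-\lambda_n(0)-\sum_{i=1}^dw_{in}\bar q_i\Big]
 =\frac14\sum_{j=1}^{2d}S_{jj}\big[q(v_j)-\bar q_{[j]}\big].
\end{equation}
\end{thmx}

If $-1\notin\sigma(U)$, then $S=I$, each $\phi_n$ may be taken to live on one edge, and~\eqref{main} gives~\eqref{FL}. At a standard or $\delta$-vertex of degree $d_v$ one has $S_{jj}=2/d_v-1$, and at a Dirichlet end $S_{jj}=-1$.

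The brackets in (iii) cannot be avoided by any regularisation which is linear in $q$, even for $U=I$. Indeed, on two Neumann edges of equal length, the potentials $(1,-1)$ and $(-1,1)$ both give $\lambda_n(q)-\lambda_n(0)=(-1)^n$ for large $n$.

One may ask whether the weights $w_{in}$ could be replaced by a single edge $i(n)$, as in~\eqref{FL}, perhaps after a different grouping of the terms. The next result answers this. Call two edges \emph{coupled} if the corresponding $2\times2$ block of $S$ is non-zero.

\begin{thmx}\label{thmB}
For arbitrary edge lengths and coupling, the following are equivalent:
\begin{itemize}
\item[(i)] there are a map $n\mapsto i(n)$ and a measurable set $\cB\subset(0,\infty)$ of positive upper density such that, for every real $q$ with $q_i\in W^{1,1}$, the sums $\sum_{\mu_n<K}[\lambda_n(q)-\lambda_n(0)-\bar q_{i(n)}]$ converge as $K\to\infty$ in $\cB$;
\item[(ii)] any two coupled edges have commensurable lengths.
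\end{itemize}
\end{thmx}

Thus the two mechanisms found in the literature, decoupling and commensurability, account for all cases. For a connected graph with standard coupling, (i) fails as soon as one ratio of lengths is irrational.

The constant regularisation of~\eqref{GL} can nevertheless be kept on every graph, provided we sum along sparser cut-offs. Put $L=\sum\ell_i$ and $\langle q\rangle=L^{-1}\int_\Gamma q$. We call a sequence of integers $M\to\infty$ \emph{resonant} if $\dist(M\ell_i/L,\Z)\to0$ for every $i$. Such sequences exist by Dirichlet's approximation theorem. The canonical measure of a connected metric graph, introduced by Chinburg and Rumely~\cite{CR} (see also~\cite{BF}), is
\[
 \mu_{\rm can}=\sum_{v}\Big(1-\frac{d_v}2\Big)\delta_v+\sum_{i=1}^d\frac{\mathrm{d}x|_{e_i}}{\ell_i+R_i}.
\]
Here the lengths are viewed as resistances, and $R_i\in[0,\infty]$ is the effective resistance between the ends of $e_i$ after $e_i$ has been removed.

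\begin{thmx}\label{thmC}
Let $\Gamma$ be connected, with standard or $\delta$-couplings. Let $q\in L^1(\Gamma)$ be real and of bounded variation near the vertices, and let $q(v)$ be the average of its $d_v$ limits at $v$. Then, along every resonant sequence,
\[
 \lim_{M\to\infty}\sum_{n=1}^{2M+1}\big[\lambda_n(q)-\lambda_n(0)-\langle q\rangle\big]=\frac12\int_\Gamma q\dd\mu_{\rm can}-\frac12\langle q\rangle .
\]
\end{thmx}

On $[0,\pi]$ we have $\mu_{\rm can}=\frac12(\delta_0+\delta_\pi)$, and we recover~\eqref{GL}. The version for an arbitrary coupling is Theorem~\ref{thm:res}.

Our last result allows measures as potentials and includes the contribution of the coupling itself. Let $\Lambda$ be the Hermitian matrix equal to $\ii(U+I)^{-1}(U-I)$ on the range of $P$ and to zero on its kernel.

\begin{thmx}\label{thmD}
Let the lengths and $U$ be arbitrary, and let $q$ be a finite real measure on the interiors of the edges. Suppose that there are numbers $q(v_j)$ such that the total variation of $q-q(v_j)\dd x$ on $\{x\in e_{[j]}:x_j<h\}$ is $o(h)$ as $h\to0$. Then, with $\varkappa=(q(\Gamma)+2\tr\Lambda)/L$,
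\[
 \lim_{K\to\infty}\sum_{\mu_n<K}\Big(1-\frac{\mu_n^2}{K^2}\Big)\big[\lambda_n(q)-\mu_n^2-\varkappa\big]
 =\frac14\sum_{j=1}^{2d}S_{jj}\big[q(v_j)-\varkappa\big]-\frac12\tr\Lambda^2-\frac18\sum_xq(\{x\})^2 .
\]
\end{thmx}

The last term was discovered on the interval by Savchuk and Shkalikov~\cite{SS}.

The proofs have two steps. A perturbation determinant first reduces the sums of eigenvalues to the spectral function of $\cH_*$; on the interval, reductions of this kind are used in~\cite{NSZ,GN}. We then split the spectral function into the Dirichlet integral $T_K$ and a quasi-periodic term, which depends on $q$ only through $\bar q$. That term drops out in Theorem~\ref{thmA}, is evaluated at a resonance in Theorem~\ref{thmC}, and is averaged out in Theorem~\ref{thmD}. Theorem~\ref{thmB} follows from a monotonicity property of the same term. We use the scattering form of the secular equation~\cite{KS}, the Green function of~\cite{KoS}, and the flow on the torus introduced in~\cite{BG}.

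Section~\ref{sec:model} sets up the operators, Section~\ref{sec:sec} studies the secular equation and the spectral function of $\cH_*$, and Section~\ref{sec:proof} proves the four theorems. Three auxiliary results are proved in the appendices.

\section{Description of the model}\label{sec:model}

We refer to~\cite{BK} for background. Functions on $\Gamma$ are functions on the disjoint union of the closed edges $e_i=[0,\ell_i]$, and the topology is carried by $U$. The ends of $e_i$ are $v_{2i-1}=0$ and $v_{2i}=\ell_i$. Let $\Psi$ and $\Psi'$ be the vectors of the values of $f$ at the ends and of its derivatives taken into the edges. The coupling condition $(U-I)\Psi+\ii(U+I)\Psi'=0$ is equivalent to
\[
 (I-P)\Psi=0,\qquad P\Psi'=\Lambda\Psi .
\]
For a finite real measure $q$ on the interiors of the edges, $\cH$ is the operator of the form
\[
 \int_\Gamma|f'|^2\dd x+V[f],\qquad V[f]=\int_\Gamma|f|^2\dd q+\langle\Lambda\Psi,\Psi\rangle ,
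\]
defined on those $f\in\bigoplus_i W^{1,2}(e_i)$ for which $(I-P)\Psi=0$. Since $\|f\|_\infty^2\le\varepsilon\|f'\|_2^2+C_\varepsilon\|f\|_2^2$, the form $V$ has relative bound zero. So $\cH$ is self-adjoint and bounded below, with compact resolvent. Its eigenvalues, in increasing order and with multiplicity, are the $\lambda_n(q)$, $n\ge1$. The operator $\cH_*$ corresponds to $V=0$.

The following lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lem:ind}
The sequences $\|\phi_n\|_\infty$ and $\lambda_n(q)-\mu_n^2$ are bounded. If $q\in L^1(\Gamma)$, then $\lambda_n(q)-\lambda_n(\bar q)\to0$.
\end{lemma}

Let $\Pi_i$ be the projection of $\C^{2d}$ onto the two coordinates belonging to $e_i$, and let $J$ exchange the two ends of every edge. For $z\in\C^d$ put $D_z=\sum_i z_i\Pi_i$. We write $\ell=(\ell_1,\dots,\ell_d)$, and $\ell_-$, $\ell_+$ for the smallest and largest lengths. Constants may depend on the graph, the coupling, the potential and $\delta$, but not on $K$ or $n$.

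\section{The secular equation and the spectral function}\label{sec:sec}

Define
\[
 W(z)=SJ\ee^{\ii D_z},\qquad \Delta(z)=\det(I-W(z)),\qquad B=W(I-W)^{-1}=(I-W)^{-1}-I .
\]
For $k\ne0$, a solution of $-f''=k^2f$ can be written uniquely as $f(x)=\sum_{[j]=i}a_j\ee^{\ii kx_j}$ on $e_i$. With $a'=J\ee^{\ii kD_\ell}a$ we have $\Psi=a+a'$ and $\Psi'=\ii k(a-a')$. Hence the conditions $(I-P)\Psi=0$, $P\Psi'=0$ defining $\cH_*$ read $a=Sa'$. The secular equation is therefore $\Delta(k\ell)=0$, and $k^2\neq0$ has multiplicity $\dim\ker(I-W(k\ell))$. All its roots are real and lie in $Z=\{0\}\cup\{\pm\mu_n\}$. Let $N(K)$ be the number of $\mu_n<K$.

\begin{lemma}\label{lem:count}
{\rm(a)} We have $N(K)=KL/\pi+O(1)$. If $7d\delta<2\pi/\ell_+$, every interval of length $5d\delta$ in $(\delta,\infty)$ meets $\cA_\delta$. The complement of $\cA_\delta$ has upper density at most $2\delta L/\pi$.

{\rm(b)} If $\im k\ge0$ and $\dist(k,Z)\ge\delta$, then $\|B(k\ell)\|\le C\ee^{-\ell_-\im k}$.
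\end{lemma}

\begin{proof}
For real $k$, the matrices $W(k\ell)$ form an analytic unitary family. Their eigenvalues are $\ee^{\ii\theta_j(k)}$ with analytic $\theta_j$, and $\theta_j'=\langle D_\ell a,a\rangle\in[\ell_-,\ell_+]$ for a unit eigenvector $a$. Moreover $\sum_j\theta_j'=2L$. Counting the passages of the $\theta_j$ through $2\pi\Z$ gives the formula for $N(K)$, and hence the density bound. It also shows that an interval in $(0,\infty)$ shorter than $2\pi/\ell_+$ contains at most $2d$ of the $\mu_n$. So at most a length $4d\delta$ of the interval in (a) lies outside $\cA_\delta$.

If $k$ is real and $\dist(k,Z)\ge\delta/2$, each $\theta_j(k)$ is at distance at least $\ell_-\delta/2$ from $2\pi\Z$, so $(I-W)^{-1}$ is uniformly bounded. By a Neumann series the bound extends to all $k$ as in (b) with $\im k\le\tau$, for some $\tau>0$. For $\im k\ge\tau$ it follows from $\|W(k\ell)\|\le\ee^{-\ell_-\im k}$. The same inequality then gives (b).
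\end{proof}

For $x\in e_i$, let $\epsilon(x)\in\C^{2d}$ have the entries $\ee^{\ii kx_j}$ for $[j]=i$, and zeros elsewhere. The kernel of $(\cH_*-k^2)^{-1}$ is $\frac{\ii}{2k}g(k;x,y)$, where
\begin{equation}\label{green}
 g(k;x,y)=\chi(x,y)\,\ee^{\ii k|x-y|}+\epsilon(x)^{\rm T}\big(I+B(k\ell)\big)S\,\epsilon(y),
\end{equation}
and $\chi$ is $1$ if $x,y$ lie on the same edge and $0$ otherwise. Indeed, the first term produces the required jump of the derivative and brings the incoming amplitudes $\epsilon(y)$ to the ends. The outgoing amplitudes then solve $a=S(a'+\epsilon(y))$. Setting $b_i(z)=\tr(\Pi_iB(z))$, we obtain
\begin{equation}\label{diag}
 g(k;x,x)=1+b_i(k\ell)+\sum_{[j]=i}\big(S+B(k\ell)S\big)_{jj}\,\ee^{2\ii kx_j},\qquad x\in e_i .
\end{equation}
For $k$ as in Lemma~\ref{lem:count}(b), $g$ is uniformly bounded and
\begin{equation}\label{ends}
 g(k;v_j,v_l)=2P_{jl}+O(\ee^{-\ell_-\im k}).
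\end{equation}

By Lemmas~\ref{lem:ind} and~\ref{lem:count}, the expansion $\frac{\ii}{2k}g=\sum_n\phi_n(x)\overline{\phi_n(y)}/(\mu_n^2-k^2)$ converges uniformly. Let $\gamma_K$ be the upper half of the circle $|k|=K$, run from $-K$ to $K$. If $K\in\cA_\delta$, it stays at distance at least $\delta$ from $Z$. For a polynomial $h$, the residue theorem in the variable $k^2$ gives
\begin{equation}\label{cauchy}
 \sum_{\mu_n<K}h(\mu_n^2)\,\phi_n(x)\overline{\phi_n(y)}=\frac1{2\pi}\int_{\gamma_K}h(k^2)\,g(k;x,y)\dd k .
\end{equation}

Let $\Omega=\{\xi\in\R^d:\Delta(\xi)\ne0\}$. We have $b_i=\ii\,\partial_i\Delta/\Delta$. Since $S$ and $J$ are Hermitian, $\overline{\Delta(z)}=\Delta(-\bar z)$. On $\Omega$ the matrix $W$ is unitary, so $B+B^*=-I$. Therefore
\begin{equation}\label{sym}
 b_i(-\bar z)=\overline{b_i(z)},\qquad \re b_i=-1\ \text{ on }\Omega .
\end{equation}
For $\xi\in\Omega$ define
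\[
 \omega_i(\xi)=\frac1\pi\int_0^\infty\im b_i(\xi+\ii t\ell)\dd t,\qquad F_i(\xi)=\frac{\xi_i}{\pi}+\ell_i\,\omega_i(\xi).
\]
The integrand and its derivatives decay exponentially, locally uniformly in $\xi$. Thus $\omega_i$ is smooth on $\Omega$, and it is $2\pi$-periodic in each variable.

\begin{theorem}\label{thm:spec}
For $u\in L^1(\Gamma)$, as $K\to\infty$ in $\cA_\delta$,
\[
 \sum_{\mu_n<K}\int_\Gamma u\,|\phi_n|^2\dd x=\sum_{i=1}^d\bar u_i\,F_i(K\ell)+T_K(u)+o(1).
\]
\end{theorem}

\begin{proof}
Insert~\eqref{diag} into~\eqref{cauchy} with $h=1$. The terms without $B$ are entire, and may be integrated over $[-K,K]$. They give
\[
 \frac K\pi+\sum_{[j]=i}S_{jj}\frac{\sin2Kx_j}{2\pi x_j}.
\]
The terms with $B$ decay exponentially in $\im k$, so for them $\gamma_K$ may be replaced by the two vertical rays issuing from $\pm K$. By~\eqref{sym},
\begin{equation}\label{rays}
 \frac1{2\pi}\int_{\gamma_K}b_i(k\ell)\dd k=\frac{\ii}{2\pi}\int_0^\infty\big[b_i((-K+\ii t)\ell)-b_i((K+\ii t)\ell)\big]\dd t=\omega_i(K\ell).
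\end{equation}
After integration against $u$, the remaining terms are bounded by
\[
 C\sum_{j}\sum_\pm\int_0^\infty\ee^{-\ell_-t}\,\Big|\int_{e_{[j]}}u(x)\,\ee^{-2tx_j}\ee^{\pm2\ii Kx_j}\dd x\Big|\dd t .
\]
This tends to zero by the Riemann--Lebesgue lemma and dominated convergence.
\end{proof}

We need two further facts about the $F_i$. Let $\cN=\ker(I-SJ)$, and let $a^1,\dots,a^\nu$ be a basis of $\cN$ which is orthonormal for the scalar product $\langle D_\ell\,\cdot,\cdot\rangle$. Put
\[
 \rho_i=\sum_{\alpha=1}^\nu\|\Pi_ia^\alpha\|^2,\qquad n_0=\frac\nu2+\frac14\tr S .
\]
Note that $\sum_i\ell_i\rho_i=\nu$. Fix $\eta>0$ such that $\Delta(s\ell)\ne0$ for $0<|s|\le3\eta$.

\begin{lemma}\label{lem:zero}
For $0<s\le3\eta$ we have $F_i(s\ell)=\frac12\ell_i\rho_i$.
\end{lemma}

\begin{proof}
By~\eqref{sym}, the meromorphic function $1+b_i(k\ell)$ is odd in $k$. Its integral over $\gamma_s$ is thus half of that over the clockwise circle. Identity~\eqref{rays} also holds with $K=s$, so
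\[
 \frac s\pi+\omega_i(s\ell)=\frac1{2\pi}\int_{\gamma_s}\big(1+b_i(k\ell)\big)\dd k=-\frac{\ii}2\operatorname*{Res}_{k=0}b_i(k\ell).
\]
Since $\|(I-W(\ii t\ell))^{-1}\|\le(1-\ee^{-t\ell_-})^{-1}$ for $t>0$, the pole is at most simple. Write $(I-W(k\ell))^{-1}=X/k+X_0+O(k)$. Then
\[
 (I-SJ)X=0,\qquad (I-SJ)X_0-\ii SJD_\ell X=I .
\]
As $SJ$ is unitary, $(a^\alpha)^*SJ=(a^\alpha)^*$, and the second equation gives $(a^\alpha)^*D_\ell X=\ii(a^\alpha)^*$. By the first, the range of $X$ lies in $\cN$. Hence $X=\ii\sum_\alpha a^\alpha(a^\alpha)^*$, and the residue is $\tr(\Pi_iX)=\ii\rho_i$.
\end{proof}

The second fact is proved in Appendix~\ref{appC}. We write $\partial_y$ for the derivative in the direction $y$.

\begin{lemma}\label{lem:mono}
Let $\xi\in\Omega$, $y\in\R^d$ and $c_i=y_i/\ell_i$. Then $\sum_ic_i\,\partial_yF_i(\xi)\ge0$. If equality holds, then $c_i=c_m$ whenever $\Pi_iS\Pi_m\ne0$.
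\end{lemma}

\section{Proof of the main results}\label{sec:proof}

The passage from $\cH_*$ to $\cH$ is provided by the next theorem, proved in Appendix~\ref{appB}.

\begin{theorem}\label{thm:pert}
Let $q$ be a finite real measure on the interiors of the edges. As $K\to\infty$ in $\cA_\delta$,
\[
 \sum_{\mu_n<K}\big[\lambda_n(q)-\mu_n^2-V[\phi_n]\big]\longrightarrow-\frac12\tr\Lambda^2-\frac18\sum_xq(\{x\})^2 .
\]
\end{theorem}

For $q\in L^1(\Gamma)$, we apply this to $q$ and to $0$ and subtract. Together with Theorem~\ref{thm:spec}, this gives
\begin{align}
 \sum_{\mu_n<K}\big[\lambda_n(q)-\lambda_n(0)\big]&=\sum_{\mu_n<K}\int_\Gamma q\,|\phi_n|^2\dd x+o(1)\label{first}\\
 &=\sum_{i=1}^d\bar q_i\,F_i(K\ell)+T_K(q)+o(1)\label{master}
\end{align}
as $K\to\infty$ in $\cA_\delta$. Theorem~\ref{thm:spec} with $u=1$ gives, in the same limit,
\begin{equation}\label{weyl}
 N(K)=\sum_{i=1}^dF_i(K\ell)+\frac14\tr S+o(1).
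\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $u=q-\bar q$, so that $\bar u_i=0$ for all $i$. Note that $\sum_iw_{in}\bar q_i=\int\bar q\,|\phi_n|^2$. By~\eqref{first} for $q$ and $\bar q$, and by Theorem~\ref{thm:spec}, the sums over $\mu_n<K$ of the series in (ii) and (iii) are both equal to
\[
 \sum_{\mu_n<K}\int_\Gamma u\,|\phi_n|^2\dd x+o(1)=T_K(u)+o(1),\qquad K\to\infty\text{ in }\cA_\delta .
\]
The derivative $\frac{\mathrm d}{\mathrm dK}T_K(u)=\frac1\pi\sum_jS_{jj}\int_{e_{[j]}}u\cos(2Kx_j)\dd x$ tends to zero. Hence $T_K(u)-T_{K'}(u)\to0$ whenever $K\to\infty$ with $K-K'$ bounded. For small $\delta$ the set $\cA_\delta$ has bounded gaps, so $T_K(u)$ converges along $\cA_\delta$ if and only if it converges along $\R$. Since $T(\bar q)=\frac14\sum_jS_{jj}\bar q_{[j]}$ always exists, (i) and (iii) are equivalent, and the sum is as stated.

Given a large integer $N$, choose $K\in\cA_\delta$ within $5d\delta$ of $\pi N/L$. Then $N(K)-N$ is bounded by Lemma~\ref{lem:count}, while the terms of the series in (ii) tend to zero by Lemma~\ref{lem:ind}. Therefore
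\[
 \sum_{n=1}^N\big[\lambda_n(q)-\lambda_n(\bar q)\big]=T_{\pi N/L}(q-\bar q)+o(1)\qquad\text{for every }q\in L^1(\Gamma).
\]
This shows that (i) and (ii) are equivalent, with the same sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We use the Kronecker--Weyl theorem: the closure $\T$ of $\{K\ell:K\ge0\}$ in $(\R/2\pi\Z)^d$ is a subtorus, whose tangent space $\mathfrak t\ni\ell$ is spanned by rational vectors, and the flow $K\mapsto K\ell$ is equidistributed on $\T$.

Assume (i). By Lemma~\ref{lem:count}(a) we may replace $\cB$ by $\cB\cap\cA_\delta$, with $\delta$ so small that the upper density remains positive. Take for $q$ the indicator function of $e_i$. Then $\sum_{\mu_n<K}\bar q_{i(n)}$ is an integer, so by~\eqref{master} the numbers $\exp(2\pi\ii F_i(K\ell))$ converge as $K\to\infty$ in $\cB$. The function $\exp(2\pi\ii F_i)$ is $2\pi$-periodic in each variable.

Let $\mathcal C\subset\T$ be the compact set of limit points of $K\ell$ as $K\to\infty$ in $\cB$. By Lemma~\ref{lem:count}(b) it is contained in the image of $\Omega$. Thus each $\exp(2\pi\ii F_i)$ is smooth near $\mathcal C$ and constant on $\mathcal C$. If a continuous function $0\le f\le1$ on $\T$ equals $1$ near $\mathcal C$, then $f(K\ell)=1$ for all large $K\in\cB$. By equidistribution, its mean is at least the upper density of $\cB$. It follows that $\mathcal C$ has positive Haar measure in $\T$.

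At a Lebesgue density point $\xi$ of $\mathcal C$ we therefore have $\partial_yF_i(\xi)=0$ for all $i$ and all $y\in\mathfrak t$. Choose a rational $y\in\mathfrak t$ so close to $\ell$ that its entries are positive. By Lemma~\ref{lem:mono}, $\ell_i/\ell_m=y_i/y_m\in\mathbb Q$ for any coupled edges $e_i$, $e_m$.

Now assume (ii), and divide the edges into the classes generated by the relation of being coupled. The matrix $W$ is block diagonal with respect to these classes. So $\Delta$ is a product of one factor for each class, and $\omega_i$ depends only on the variables in the class of $e_i$. Choose $\tau_i>3\eta$, the same for all edges of a class, with $\tau_i\ell_i\in2\pi\Z$, and put
\[
 \cB=\{K>0:\ K\in\tau_i\Z+(\eta,2\eta)\text{ for all }i\},\qquad m_i(K)=\frac{\tau_i\ell_i}{\pi}\Big\lfloor\frac K{\tau_i}\Big\rfloor\in\Z .
\]
The set $\cB$ has positive density, by the Kronecker--Weyl theorem for the frequencies $2\pi/\tau_i$. The factor of $\Delta(k\ell)$ belonging to the class of $e_i$ has period $\tau_i$ and no zeros in $(0,3\eta]$. Hence $\cB\subset\cA_\eta$. By periodicity and Lemma~\ref{lem:zero},
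\[
 F_i(K\ell)=m_i(K)+\tfrac12\ell_i\rho_i,\qquad K\in\cB .
\]
Then~\eqref{weyl} shows that the integer $N(K)-\sum_im_i(K)$ tends to $n_0$, so it equals $n_0$ for large $K\in\cB$. The functions $m_i$ are non-decreasing. We can therefore label the successive indices in such a way that, for large $K\in\cB$, the number of $n\le N(K)$ with $i(n)=i$ differs from $m_i(K)$ by a constant. Now~\eqref{master} gives (i).
\end{proof}

Theorem~\ref{thmC} is a special case of the following result.

\begin{theorem}\label{thm:res}
The number $n_0$ is an integer. For any coupling and any real $q\in L^1(\Gamma)$ for which $T(q)$ exists, along every resonant sequence,
\[
 \lim_{M\to\infty}\sum_{n=1}^{2M+n_0}\big[\lambda_n(q)-\lambda_n(0)-\langle q\rangle\big]=T(q)+\frac12\sum_{i=1}^d\rho_i\int_{e_i}q\dd x-n_0\langle q\rangle .
\]
\end{theorem}

\begin{proof}
Put $K=2\pi M/L+2\eta$, so that $K\ell\to2\eta\ell$ modulo $2\pi$. Then $\Delta((K+s)\ell)\to\Delta((2\eta+s)\ell)\ne0$ uniformly for $|s|\le\eta$, and so $K\in\cA_\eta$ for large $M$. By the continuity of $\omega_i$ and Lemma~\ref{lem:zero},
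\[
 F_i(K\ell)=\frac{2M\ell_i}L+\frac12\ell_i\rho_i+o(1).
\]
By~\eqref{weyl}, the integer $N(K)-2M$ tends to $n_0$, and hence equals $n_0$ for large $M$. The claim now follows from~\eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The range of $P$ consists of the vectors which are constant at each vertex. If $\mathcal V$ is the set of vertices, then $\tr S=2|\mathcal V|-2d$ and $T(q)=\frac14\sum_v(2-d_v)q(v)$.

The space $\cN=\{a:Sa=Ja\}$ is invariant under $J$. It is therefore the sum of the spaces $\cN_\pm=\{a:Sa=Ja=\pm a\}$, which are orthogonal for $\langle D_\ell\,\cdot,\cdot\rangle$. Since $\Gamma$ is connected, $\cN_+$ consists of the constant vectors, and it contributes $1/L$ to each $\rho_i$.

The elements of $\cN_-$ are given by $a_{2i-1}=-a_{2i}=c_i/\sqrt2$, where $(c_i)$ is a flow with zero divergence at every vertex. Their squared norm is the energy $\sum_i\ell_i|c_i|^2$. The contribution of $\cN_-$ to $\rho_i$ is the squared norm of the functional $c\mapsto c_i$, that is, the reciprocal of the least energy of such a flow with $c_i=1$. By Thomson's principle (the effective resistance is the least energy of a unit flow), this least energy is $\ell_i+R_i$. Thus
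\[
 \rho_i=\frac1L+\frac1{\ell_i+R_i},\qquad \nu=1+(d-|\mathcal V|+1),\qquad n_0=1 .
\]
It remains to substitute these values into Theorem~\ref{thm:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Write $\lambda_n(q)-\mu_n^2-\varkappa=\alpha_n+\beta_n$, where $\beta_n=V[\phi_n]-\varkappa$. Both sequences are bounded by Lemma~\ref{lem:ind}.

By Theorem~\ref{thm:pert}, $\alpha(k)=\sum_{\mu_n<k}\alpha_n$ converges along each $\cA_\delta$ to $\alpha_\infty=-\frac12\tr\Lambda^2-\frac18\sum_xq(\{x\})^2$. It is bounded on $(0,\infty)$, because $\cA_\delta$ has bounded gaps for small $\delta$. The complement of $\cA_\delta$ has arbitrarily small upper density, so
\[
 \sum_{\mu_n<K}\Big(1-\frac{\mu_n^2}{K^2}\Big)\alpha_n=\frac2{K^2}\int_0^Kk\,\alpha(k)\dd k\longrightarrow\alpha_\infty .
\]

Let $\Sigma(K)$ be the corresponding mean of the $\beta_n$. For $K\in\cA_\delta$ we use~\eqref{cauchy} with $h(k^2)=1-k^2/K^2$. At $k=K\ee^{\ii\theta}$ we have $|h|=2\sin\theta$, so the terms of size $O(\ee^{-\ell_-\im k})$ in~\eqref{diag} and~\eqref{ends} contribute $O(1/K)$. Hence, uniformly in $x\in e_i$,
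\begin{align*}
 \sum_{\mu_n<K}h(\mu_n^2)\,|\phi_n(x)|^2&=\frac{2K}{3\pi}+\sum_{[j]=i}S_{jj}\,K\Phi(Kx_j)+O(1/K),\\
 \sum_{\mu_n<K}h(\mu_n^2)\,\phi_n(v_j)\overline{\phi_n(v_l)}&=\frac{4K}{3\pi}P_{jl}+O(1/K),
\end{align*}
where $\Phi(s)=\frac1{2\pi}\int_{-1}^1(1-t^2)\ee^{2\ii ts}\dd t$. We integrate the first identity against $q-\varkappa\dd x$ and contract the second with $\Lambda$. The terms of order $K$ cancel by the choice of $\varkappa$. Moreover, $|\Phi(s)|\le C(1+s)^{-2}$ for $s\ge0$ and $\int_0^\infty\Phi=\frac14$, and by hypothesis each end is a Lebesgue point of $q$. So $\Sigma(K)\to\frac14\sum_jS_{jj}[q(v_j)-\varkappa]$ along $\cA_\delta$.

Finally, $\Sigma$ is continuous and $\Sigma'(K)=2K^{-3}\sum_{\mu_n<K}\mu_n^2\beta_n$ is bounded for $K\ge1$, by a constant independent of $\delta$. Every large $K$ lies within $5d\delta$ of $\cA_\delta$. Letting $\delta\to0$ gives the limit along all real $K$.
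\end{proof}

The restriction to resonant sequences in Theorem~\ref{thmC} is needed in general. By Theorem~\ref{thmD}, the Riesz sum of that series differs from the resonant limit by $\frac12\sum_i(\ell_i+R_i)^{-1}\int_{e_i}(q-\langle q\rangle)$. Whenever this is non-zero, the series diverges.

\appendix

\section{Proof of Lemma~\ref{lem:ind}}\label{appA}

Let $\psi$ solve $-\psi''+q\psi=k^2\psi$ on $e_i$, where $\|\psi\|_2\le1$ and $q$ has total variation at most $c$. Then
\[
 \psi(x)=\psi_0(x)+\int_{(0,x)}\frac{\sin k(x-y)}k\,\psi(y)\dd q(y),\qquad \psi_0(x)=\alpha\ee^{\ii kx}+\beta\ee^{-\ii kx},
\]
so $\|\psi-\psi_0\|_\infty\le c\|\psi\|_\infty/k$. For $k\ge2/\ell_i$ we have $\|\psi_0\|_2^2\ge\frac12\ell_i(|\alpha|^2+|\beta|^2)$, whence
\[
 |\alpha|+|\beta|\le2\ell_i^{-1/2}\|\psi_0\|_2\le2\ell_i^{-1/2}+2c\|\psi\|_\infty/k .
\]
If also $k\ge6c$, it follows that $\|\psi\|_\infty$ and $|\alpha|+|\beta|$ are at most $4\ell_i^{-1/2}$, and
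\begin{equation}\label{wkb}
 |\psi(x)|^2=|\alpha|^2+|\beta|^2+2\re\big(\alpha\bar\beta\,\ee^{2\ii kx}\big)+O(1/k).
\end{equation}
The constants depend only on $c$ and $\ell_i$. In particular, the $\phi_n$ are uniformly bounded.

Let $V_0$, $V_1$ be two forms of the same type as $V$. Consider the operators given by the perturbations $V_0+t(V_1-V_0)$, $0\le t\le1$. They form a self-adjoint analytic family of type (B) with compact resolvents. By~\cite[Ch.~VII, \S4]{Ka}, the $n$-th eigenvalue is continuous and piecewise analytic in $t$, with derivative $(V_1-V_0)[\psi_{n,t}]$ for a normalised eigenfunction $\psi_{n,t}$. This eigenvalue is at least $\frac12\mu_n^2-C$, uniformly in $t$. So the estimates above apply to $\psi_{n,t}$ for large $n$, uniformly in $t$.

With $V_0=0$ and $V_1=V$, the derivative is uniformly bounded, and hence so is $\lambda_n(q)-\mu_n^2$. With the forms belonging to $\bar q$ and $q\in L^1$, the derivative is $\int(q-\bar q)|\psi_{n,t}|^2$. Since $q-\bar q$ has mean zero on each edge, \eqref{wkb} and the Riemann--Lebesgue lemma show that this tends to zero uniformly in $t$. \qed

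\section{Proof of Theorem~\ref{thm:pert}}\label{appB}

Let $\mathcal K$ be the $L^2$ space of the finite measure $|q|+\sum_j\delta_{v_j}$, so that $\mathcal K=L^2(|q|)\oplus\C^{2d}$. Let $\iota$ be the natural map from the form domain to $\mathcal K$, and let $A=\sgn q\oplus\Lambda$. Then $V[f]=\langle A\iota f,\iota f\rangle$.

For $c>0$ put $Q=(\cH_*+c)^{-1}$ and $E=\iota Q^{1/2}$. The operator $Q$ is of trace class. The Hilbert--Schmidt norm of $E$ satisfies $\|E\|_{\rm HS}^2\le C\sum_n(\mu_n^2+c)^{-1}$. Fix $c$ so large that $\|E^*AE\|<1$. Then
\[
 (\cH+c)^{-1}=Q^{1/2}(I+E^*AE)^{-1}Q^{1/2}.
\]
Let $\lambda=k^2$ and $\zeta=\lambda+c$, and let $\mathbf g(k)$ be the integral operator on $\mathcal K$ with kernel $g(k;x,y)$. The eigenfunction expansion of $g$ shows that
\[
 Y(\lambda):=\frac{\ii}{2k}A\,\mathbf g(k)=AE(I-\zeta Q)^{-1}E^*,\qquad \tr Y(\lambda)=\sum_n\frac{V[\phi_n]}{\mu_n^2-\lambda}.
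\]
The operator $Y$ is of trace class. Fredholm determinants are multiplicative and satisfy $\det(I+X_1X_2)=\det(I+X_2X_1)$ when both products are of trace class~\cite[Ch.~3]{Si}. Therefore
\[
 \det(I+Y(\lambda))=\frac{\det(I+E^*AE-\zeta Q)}{\det(I-\zeta Q)}
 =\det(I+E^*AE)\,\frac{\det(I-\zeta(\cH+c)^{-1})}{\det(I-\zeta(\cH_*+c)^{-1})}.
\]
The last numerator and denominator are entire in $\lambda$. Their zeros, with multiplicity, are the $\lambda_n(q)$ and the $\mu_n^2$ respectively.

Let $K\in\cA_\delta$ be large. Since $g$ is bounded on $\gamma_K$, we have $\|Y\|_{\rm HS}\le C/K$ on the circle $|\lambda|=K^2$. So the determinant has a single-valued logarithm on that circle, namely
\[
 \log\det(I+Y)=\tr Y-\tfrac12\tr Y^2+O(K^{-3}).
\]
By the argument principle, the circle encloses $N(K)$ eigenvalues of $\cH$. They are the lowest ones, because $\cH$ is bounded below. An integration by parts gives
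\[
 \sum_{\mu_n<K}\big[\lambda_n(q)-\mu_n^2\big]=-\frac1{2\pi\ii}\oint_{|\lambda|=K^2}\log\det(I+Y)\dd\lambda .
\]
The term $\tr Y$ contributes $\sum_{\mu_n<K}V[\phi_n]$, and the remainder contributes $O(1/K)$. The quadratic term contributes
\begin{equation}\label{quad}
 -\frac1{8\pi}\int_0^\pi\tr\big[(A\,\mathbf g(K\ee^{\ii\theta}))^2\big]\dd\theta .
\end{equation}

Fix $0<\theta<\pi$ and let $K\to\infty$. By~\eqref{green} and~\eqref{ends}, the kernel $g$ converges boundedly and pointwise. Its limit is $1$ if $x=y$ is an interior point, $2P_{jl}$ at $(v_j,v_l)$, and $0$ otherwise. Hence $A\mathbf g$ converges in Hilbert--Schmidt norm to the direct sum of multiplication by $q(\{x\})$ and the matrix $2\Lambda$. The integrand in~\eqref{quad} is uniformly bounded and tends to $\sum_xq(\{x\})^2+4\tr\Lambda^2$. Dominated convergence completes the proof. \qed

\section{Proof of Lemma~\ref{lem:mono}}\label{appC}

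Throughout, $B$ is evaluated at $\xi+\ii t\ell$. From $\partial_mB=\ii B\Pi_m(I+B)$ we get
\[
 \partial_m\omega_i=\frac1\pi\re\int_0^\infty\tr(\Pi_iB\Pi_mB)\dd t=\partial_i\omega_m,\qquad m\ne i .
\]
Also $\frac{\mathrm d}{\mathrm dt}b_i(\xi+\ii t\ell)=\ii\sum_m\ell_m\partial_mb_i$. Together with~\eqref{sym}, this gives
\[
 \sum_m\ell_m\partial_m\omega_i=\frac1\pi\re b_i(\xi)=-\frac1\pi .
\]
Consequently the quantity $\Xi=\sum_ic_i\partial_yF_i(\xi)$ satisfies
\begin{equation}\label{Xi}
 \Xi=\sum_{i,m}(c_ic_m-c_i^2)\,\ell_i\ell_m\,\partial_m\omega_i
 =-\frac1{2\pi}\re\int_0^\infty\sum_{i,m}(c_i-c_m)^2\ell_i\ell_m\tr(\Pi_iB\Pi_mB)\dd t .
\end{equation}

To find the sign, consider the operator $\cD=-\ii\,\mathrm d/\mathrm ds$ on $\bigoplus_{j=1}^{2d}L^2(0,\ell_{[j]})$, with the boundary condition
\[
 (u_j(0))_j=W(\xi)\,(u_j(\ell_{[j]}))_j .
\]
It is self-adjoint, since $W(\xi)$ is unitary, and it has compact resolvent. Its eigenvalues $\sigma_n$ are the roots of $\Delta(\xi+\sigma\ell)=0$, so none of them is zero. Let $\cR_t=(\cD-\ii t)^{-1}$ for $t>0$. Solving the first-order equation, we find that for $j\ne l$ the $(j,l)$ block of $\cR_t$ has the kernel
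\begin{equation}\label{ker}
 \ii B_{jl}\,\ee^{-t(s-s')}=\ii\big[W(\xi)_{jl}+O(\ee^{-t\ell_-})\big]\,\ee^{-t(s+\ell_{[l]}-s')}.
\end{equation}
Here we used $B=(I+B)W(\xi)\ee^{-tD_\ell}$.

Let $\Theta$ be multiplication by $c_{[j]}$ on the $j$-th component, and let $C_t=\Theta\cR_t-\cR_t\Theta$. The diagonal blocks of $C_t$ vanish. By~\eqref{ker}, $\|C_t\|_{\rm HS}^2=O((1+t)^{-2})$, and $\tr C_t^2$ is exactly the integrand in~\eqref{Xi}. In an orthonormal eigenbasis of $\cD$, with $r_n=(\sigma_n-\ii t)^{-1}$, we have
\[
 \tr C_t^2=-\sum_{n,p}|\Theta_{np}|^2(r_n-r_p)^2,\qquad \|C_t\|_{\rm HS}^2=\sum_{n,p}|\Theta_{np}|^2|r_n-r_p|^2 .
\]
The second identity allows us to integrate the first term by term. By residues,
\[
 \re\int_0^\infty(r_n-r_p)^2\dd t=-\int_\R r_nr_p\dd t=
 \begin{cases}2\pi/|\sigma_n-\sigma_p|,&\sigma_n\sigma_p<0,\\ 0,&\sigma_n\sigma_p>0.\end{cases}
\]
Therefore
\[
 \Xi=\sum_{\sigma_n\sigma_p<0}\frac{|\Theta_{np}|^2}{|\sigma_n-\sigma_p|}\ge0 .
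\]

Suppose now that $\Xi=0$. Then $\Theta$ commutes with $\sgn\cD$, so the $(j,l)$ block of $\sgn\cD$ vanishes whenever $c_{[j]}\ne c_{[l]}$. On the other hand, $\sgn\cD=\frac1\pi\int_0^\infty(\cR_t+\cR_t^*)\dd t$ in the strong sense. By~\eqref{ker}, that block is given on the open rectangle $(0,\ell_{[j]})\times(0,\ell_{[l]})$ by a continuous kernel of the form
\[
 \frac{\ii}\pi\,\frac{W(\xi)_{jl}}{s+\ell_{[l]}-s'}-\frac{\ii}\pi\,\frac{\overline{W(\xi)_{lj}}}{s'+\ell_{[j]}-s}+O(1).
\]
Letting $s\to0$ and $s'\to\ell_{[l]}$, we obtain $W(\xi)_{jl}=0$. Thus $\Pi_iW(\xi)\Pi_m=0$ whenever $c_i\ne c_m$. Since $J\ee^{\ii D_\xi}$ is invertible and commutes with $\Pi_m$, this means that $\Pi_iS\Pi_m=0$. \qed

\begin{thebibliography}{99}

\bibitem{BF} M. Baker and X. Faber, Metrized graphs, Laplacian operators, and electrical networks, \emph{Contemp. Math.} \textbf{415} (2006), 15--33.

\bibitem{BSS} R. Band, H. Schanz and G. Sofer, Differences between Robin and Neumann eigenvalues on metric graphs, arXiv:2212.12531.

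\bibitem{BG} F. Barra and P. Gaspard, On the level spacing distribution in quantum graphs, \emph{J. Stat. Phys.} \textbf{101} (2000), 283--319.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BiK} P. Bifulco and J. Kerner, Comparing the spectrum of Schr\"odinger operators on quantum graphs, arXiv:2212.13954.

\bibitem{BER} J. Bolte, S. Egger and R. Rueckriemen, Heat-kernel and resolvent asymptotics for Schr\"odinger operators on metric graphs, arXiv:1406.1045.

\bibitem{Ca} R. Carlson, Eigenvalue cluster traces for quantum graphs with equal edge lengths, \emph{Rocky Mountain J. Math.} \textbf{42} (2012), 467--490.

\bibitem{CR} T. Chinburg and R. Rumely, The capacity pairing, \emph{J. Reine Angew. Math.} \textbf{434} (1993), 1--44.

\bibitem{FL} P. Freitas and J. Lipovsk\'y, A Gelfand-Levitan trace formula for generic quantum graphs, \emph{Anal. Math. Phys.} \textbf{11} (2021), 56; arXiv:1901.07790.

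\bibitem{GN} E. D. Gal'kovskii and A. I. Nazarov, A general trace formula for the differential operator on a segment with the last coefficient perturbed by a finite signed measure, \emph{St. Petersburg Math. J.} \textbf{30} (2019), 411--427.

\bibitem{GL} I. M. Gelfand and B. M. Levitan, On a simple identity for the eigenvalues of a second-order differential operator, \emph{Dokl. Akad. Nauk SSSR} \textbf{88} (1953), 593--596.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KoS} V. Kostrykin and R. Schrader, Laplacians on metric graphs: eigenvalues, resolvents and semigroups, \emph{Contemp. Math.} \textbf{415} (2006), 201--225.

\bibitem{KS} T. Kottos and U. Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, \emph{Ann. Physics} \textbf{274} (1999), 76--124.

\bibitem{NSZ} A. I. Nazarov, D. M. Stolyarov and P. B. Zatitskiy, On formula of regularized traces II, arXiv:1210.8097.

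\bibitem{SP} V. A. Sadovnichii and V. E. Podol'skii, Traces of operators, \emph{Russian Math. Surveys} \textbf{61} (2006), 885--953.

\bibitem{SS} A. M. Savchuk and A. A. Shkalikov, Trace formula for Sturm--Liouville operators with singular potentials, \emph{Math. Notes} \textbf{69} (2001), 387--400.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Ya} C.-F. Yang, Regularized trace for Sturm--Liouville differential operator on a star-shaped graph, \emph{Complex Anal. Oper. Theory} \textbf{7} (2013), 1185--1196.

\bibitem{YY} C.-F. Yang and J.-X. Yang, Large eigenvalues and traces of Sturm--Liouville equations on star-shaped graphs, \emph{Methods Appl. Anal.} \textbf{14} (2007), 179--196.

\end{thebibliography}

\end{document}
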